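# Bounded Holomorphic Extension from Subvarieties of Bounded Symmetric Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that all bounded holomorphic functions on a strongly pseudoconvex submanifold of an irreducible bounded symmetric domain extend boundedly if and only if the complex tangent vectors of its boundary have Peirce 1-components of rank at most one. For the Lie ball we determine all transversal submanifolds of dimension at least two with this extension property, and all irreducible subvarieties of more than half the dimension.

## 0. Introduction

Let $D\subset\mathbf C^d$ be a bounded convex domain, let $\tilde V$ be an analytic subset of a neighbourhood of $\overline D$, and put $V=\tilde V\cap D$. The bounded extension problem, which goes back to Rudin [Ru], asks when the restriction map
$$H^\infty(D)\to H^\infty(V)$$
is surjective. For example, Henkin [H] proved surjectivity if $D$ is strongly pseudoconvex and $\tilde V$ is a submanifold transversal to the boundary. Henkin and Polyakov [HP] proved it for the polydisc, assuming transversality to all boundary strata. Thus on the ball and the polydisc general position is sufficient. In this paper we consider irreducible bounded symmetric domains of arbitrary rank, and find that in higher rank the answer is quite different.

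Henkin's theorem has been extended to analytic polyhedra [AAC], to affine sections of convex domains of finite type [DM2], and to non-transversal submanifolds [Am]. Counterexamples in certain weakly pseudoconvex domains are given in [DM1]. Extension with the same norm is a much more rigid property, often forcing $V$ to be a retract [AM, KM], and the retracts of the Lie ball were recently classified in [GZ]. To our knowledge, no counterpart of the theorems of [H] and [HP] was known for an irreducible domain of rank $\ge2$. The boundary of such a domain is neither smooth nor of finite type, and its smooth part is foliated by complex faces which cannot be straightened holomorphically (see [S] for the future tube).

Our main result (Theorem 4.1) concerns submanifolds which meet $\partial D$ in its smooth part and are strongly pseudoconvex there. We show that bounded extension holds exactly when the Peirce 1-component of every complex tangent vector of $\partial V$ has rank at most one. If this condition fails, extension would give bounded solutions of a second order equation on the Heisenberg group, and the main difficulty is to show that these do not exist. If it holds, we construct a linear extension operator from the Jordan triple determinant. The classification of the domains is not used.

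Several consequences are derived in Section 5. In the Lie ball a connected transversal submanifold of dimension $\ge2$ admits bounded extension if and only if it is a totally geodesic Lie ball or $\sum dz_i^2$ vanishes on it. An irreducible hypersurface, smooth or not, admits bounded extension only if it is totally geodesic. On every irreducible domain of tube type and rank $\ge2$, a single point of transversality to the Shilov boundary rules out bounded extension from a hypersurface. Finally, no proper determinantal variety of positive dimension admits bounded extension. For general domains we do not obtain a criterion beyond the strongly pseudoconvex case. In the Lie ball we leave open curves through the Shilov boundary and singular or non-transversal null varieties.

## 1. The bounded extension property

Throughout, $\tilde V$ is a closed analytic subset of $(1+\varepsilon)D$ for some $\varepsilon>0$, where $D$ is convex and contains $0$. We say that $V$ has the **bounded extension property** if $H^\infty(D)\to H^\infty(V)$ is surjective. By the open mapping theorem this implies the following condition.

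**(E)** There is a constant $C$ such that for every $g$ holomorphic near $\overline D$ there is $F\in H^\infty(D)$ with $F=g$ on $V$ and $\|F\|_\infty\le C\max_{\tilde V\cap\overline D}|g|$.

All our negative results use only (E). For the positive results let $A(V)$ denote the holomorphic functions on $V$ which are continuous on $\overline V$. We need the approximation theorem of Henkin, Lieb and Kerzman [K, HL]: *if $V$ is a relatively compact, smoothly bounded, strongly pseudoconvex open set in a Stein manifold, then the functions holomorphic near $\overline V$ are dense in $A(V)$.*

**Lemma 1.1.** *Let $\tilde V$ be a manifold in which $V$ is smoothly bounded and strongly pseudoconvex. Suppose that $\mathcal E:H^\infty(V)\to H^\infty(D)$ is bounded and linear, and that $\mathcal Kf:=f-(\mathcal Ef)|_V$ defines a compact operator into $A(V)$. Then the restriction map has a bounded linear right inverse.*

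*Proof.* The space $\mathcal R=H^\infty(D)|_V$ contains the range of the Fredholm operator $1-\mathcal K$, so it is closed. By Cartan's Theorem B it contains the functions holomorphic near $\overline V$, and hence it contains $A(V)$. Therefore $f=(\mathcal Ef)|_V+\mathcal Kf\in\mathcal R$ for all $f$. On the range of $1-\mathcal K$ a right inverse is given by $\mathcal E$ composed with a bounded right inverse of $1-\mathcal K$. On a finite dimensional complement we choose one arbitrarily. ∎

We also need an elementary fact about complex tangent spaces.

**Lemma 1.2.** *Let $X$ be a strongly pseudoconvex real hypersurface in an open subset of $\mathbf C^k$, $k\ge2$. If a holomorphic quadratic form $q=\sum q_{ij}(z)\,dz_i\,dz_j$ vanishes on the complex tangent spaces $H_a$, $a\in X$, then $q=0$ near $X$.*

*Proof.* Let $\rho$ be a local defining function and $v$ a non-vanishing smooth section of $H$. Let $v'$ be the derivative of its components along the tangential field $\bar v$. Differentiating $\partial\rho(v)=0$ shows that $-\partial\rho(v')$ is the Levi form at $v$, so $v'\notin H$. Differentiating $q(v,v)=0$ gives $q(v,v')=0$. Since $q(v,H)=0$, we get $q(v,e)=0$ for every constant vector $e$. Differentiating once more gives $q(v',e)=0$. As $v$ was arbitrary, $q$ vanishes at the points of $X$, and $X$ is a set of uniqueness. ∎

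## 2. Jordan triples and boundary faces

From now on $D$ is the open unit ball, for the spectral norm $\|z\|$, of an irreducible hermitian **Jordan triple** $E$ of rank $r$. We refer to [L1, L2] for the standard facts recalled here. The triple product is written $\{xy^*z\}$, tripotents satisfy $\{cc^*c\}=2c$, and $Q_xy=\frac12\{xy^*x\}$. The invariant inner product $(z|w)$ is linear in $z$ and satisfies
$$(\{xy^*z\}|w)=(z|\{yx^*w\}).$$
It is normalized by $(c|c)=1$ on the connected manifold $S_1$ of minimal tripotents, and $|z|^2=(z|z)$. We have $\|z\|=\max_{c\in S_1}|(z|c)|$.

For $c\in S_1$ the **Peirce decomposition** is
$$E=\mathbf Cc\oplus E_c^1\oplus E_c^0,\qquad z=(z|c)c+z_1+z_0 .$$
For matrices, with $\{xy^*z\}=xy^*z+zy^*x$ and $c$ the first matrix unit,
$$z_1=\begin{pmatrix}0&\xi\\ \eta&0\end{pmatrix},\qquad Q_{z_1}c=\begin{pmatrix}0&0\\0&\eta\xi\end{pmatrix},$$
where $\xi$ is a row and $\eta$ is a column.

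Put $D_c=D\cap E^0_c$. The smooth part $\partial_1D$ of the boundary is the disjoint union of the **faces** $c+D_c$, $c\in S_1$, and
$$c+\overline{D}_c=\{z\in\overline D:(z|c)=1\}.$$
Near $\partial_1D$ the largest singular value $\|z\|$ is simple. It depends real-analytically on $z$, as does the corresponding minimal tripotent $c(z)$. The map $c:\partial_1D\to S_1$ is a submersion whose fibres are the faces. At $a=c+w$ the differential of the norm is $\operatorname{Re}(\,\cdot\,|c)$. The complex tangent space is $c^\perp=E^1_c\oplus E^0_c$, and the Levi form is positive semidefinite with null space $E^0_c$.

For $y\in E^1_c$ the operator $Y z=\{yc^*z\}-\{cy^*z\}$ generates linear automorphisms of $D$. Put $R_y=\exp Y$. For $u\in E_c^0$ the Peirce rules give
$$Yc=y,\qquad Yy=2Q_yc-|y|^2c,\qquad Yu=-\{cy^*u\},\qquad Y^2u\in2(u|Q_yc)c+E^0_c .$$
Hence
$$R_yc=c+y+Q_yc-\tfrac12|y|^2c+O(|y|^3),\tag{2.1}$$
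$$R_yu=u-\{cy^*u\}+(u|Q_yc)c+u'+O(|y|^3),\tag{2.2}$$
where $u'\in E^0_c$ and $u'=O(|y|^2)$.

**Lemma 2.1.** *A vector $v\in E^1_c$ has rank $\le1$ if and only if $Q_vc=0$. If $r\ge2$, some $v\in E^1_c$ has $Q_vc\ne0$.*

*Proof.* If $v$ has rank $\le 1$, then $Q_vc=(v|c)v=0$. If $Q_vc=0$ and $|v|=1$, then $R_{tv}c=c\cos t+v\sin t$, so $v\in S_1$.

Suppose that $Q_vc=0$ for all $v\in E^1_c$. The points $e^{it}R_vc$ fill a neighbourhood of $c$ in $S_1$ and lie in $\mathbf Cc\oplus E^1_c$. Since $S_1$ is connected, real-analytic and spans $E$, this forces $E^0_c=0$. ∎

**Lemma 2.2.** *There is $\kappa>0$ such that $\operatorname{Re}(1-(z|c))\ge\kappa|z_1|^2$ for $z\in\overline D$. As $z\to c$ one may take $\kappa=\frac12-o(1)$. If $0<\eta\le\frac12$ and the second singular value of $z\in\overline D$ is at most $1-\eta<\|z\|$, then*
$$\operatorname{Re}(1-(z|c'))\ge\max\Big(1-\|z\|,\ \frac\eta2|c(z)-c'|^2\Big)\qquad(c'\in S_1).\tag{2.3}$$

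*Proof.* Insert (2.1), with $y=\lambda z_1$, into $\operatorname{Re}(z|R_yc)\le1$. A small fixed $\lambda>0$ gives the first assertion, and $\lambda=1$ gives the second. For (2.3), use $|(z|c')|\le\|z\|$ and $\|z-\eta c(z)\|\le1-\eta$. ∎

The **Jordan triple determinant** $\Delta(z,w)=\overline{\Delta(w,z)}$ is a polynomial in $z$ and $\bar w$. For matrices it is $\det(1-zw^*)$. A point $z$ lies in $D$ if and only if $\Delta(z,w)\ne0$ for all $w\in\overline D$, and $-\Delta(z,z)$ is a defining function for $D$ along $\partial_1D$. The next identity is a variant of the compression formula for Jordan determinants in [U, Section 5].

**Lemma 2.3.** *Let $c\in S_1$, $u\in E^0_c$ and $(z|c)\ne1$. Then*
$$\Delta(z,c+u)=(1-(z|c))\,\Delta(\omega(z),u),\qquad\omega(z):=z_0+\frac{Q_{z_1}c}{1-(z|c)}.\tag{2.4}$$
*Moreover $\omega(D)\subset D_c$.*

*Proof.* The addition formula [L2, §16] gives $\Delta(z,c+u)=\Delta(z,c)\Delta(z^c,u)$. Here $\Delta(z,c)=1-(z|c)$, and the quasi-inverse is $z^c=z+Q_zc/(1-(z|c))$. Since $u\in E^0_c$, we may replace $z^c$ by its Peirce 0-component, which is $\omega(z)$. For $z\in D$ the left side of (2.4) has no zero $u\in\overline D_c$, so $\omega(z)\in D_c$. ∎

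**Lemma 2.4.** *For $a=c+w\in\partial_1D$ there is an automorphism $g$ of $D$, biholomorphic near $\overline D$, such that $g(a)=c$ and $g'(a)$ preserves ranks and the Peirce spaces of $c$.*

*Proof.* Let $B$ be the Bergman operator and take $g(z)=-w+B(w,w)^{1/2}z^w$. Since $c$ is orthogonal to $w$, we have $B(c+w,w)=B(w,w)$ and $(c+w)^w=c+w^w$. Thus $g(a)=c$. The derivative $g'(a)=B(w,w)^{-1/2}$ belongs to the structure group and preserves the Peirce spaces of $c$. ∎

## 3. A non-inequality on the Heisenberg group

Let $\mathcal U=\{(\sigma,x)\in\mathbf C^2:\operatorname{Re}\sigma>|x|^2\}$ and write $\sigma=t+|x|^2+is$. The boundary $t=0$ carries Lebesgue measure in the coordinates $(x,s)$. The vector field
$$L=\partial_{\bar x}+ix\,\partial_s$$
annihilates holomorphic functions and satisfies $L\bar x=1$. Its transpose is $-L$. Let $\mathcal T$ be the space of finite sums $f=\sum_{\nu\ge1}e^{-\nu\sigma}p_\nu(x)$ with polynomials $p_\nu$, and put $\|f\|=\sup_{\mathcal U}|f|$. This section is devoted to the following result.

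**Theorem 3.1.** *There is no constant $C$ such that*
$$\Big|\int_{\partial\mathcal U}f\,\partial_s\varphi\Big|\le C\|f\|\int_{\partial\mathcal U}|L^2\varphi|\tag{3.1}$$
*for all $f\in\mathcal T$ and $\varphi\in C_c^\infty(\partial\mathcal U)$.*

The proof superposes many scales, in the manner of Ornstein [O]. The **Heisenberg translations**
$$\tau_{b,\theta}(\sigma,x)=(\sigma+2\bar bx+|b|^2+i\theta,\ x+b)$$
commute with $L$ and $\partial_s$. If $\ell>0$ and $\ell^2\in\pi\mathbf N$, those with $b\in\ell\mathbf Z[i]$ and $\theta\in2\pi\mathbf Z$ form a group $\Gamma$. We give the compact quotient $M=\Gamma\backslash\partial\mathcal U$ total measure $1$. For $N\in\mathbf N$ the dilation $\delta_N(\sigma,x)=(N^2\sigma,Nx)$ acts on $M$, and
$$L(\psi\circ\delta_N)=N(L\psi)\circ\delta_N,\qquad\partial_s(\psi\circ\delta_N)=N^2(\partial_s\psi)\circ\delta_N .$$

A function $e^{-i\nu s}h(x)$ is said to have **frequency** $\nu$. Let $\mathcal A$ consist of the finite sums of smooth functions on $M$ which have positive frequency and are annihilated by $L$. These are boundary values of functions $\sum e^{-\nu\sigma}f_\nu(x)$ with $f_\nu$ entire. By the maximum principle in $\sigma$, the suprema over $\mathcal U$ and over $M$ agree.

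**Lemma 3.2.**

(a) *For $\phi,\psi\in C(M)$ we have $\int\phi\cdot(\psi\circ\delta_N)\to\int\phi\int\psi$ as $N\to\infty$.*

(b) *For $\phi\in C(M)$ and $f\in\mathcal A$, the uniform distance from $\phi\cdot(f\circ\delta_N)$ to $\mathcal A$ tends to $0$.*

(c) *Let $\psi\in C^\infty(M)$ have finitely many frequencies and mean zero. Suppose that $\int\psi U=0$ for all functions on $M$ of the form*
$$U=e^{-\nu\sigma}(h_0(x)+\bar xh_1(x)),\qquad\nu\ge1,\quad h_0,h_1\text{ entire}.\tag{3.2}$$
*Then $\psi\in L^2C^\infty(M)$.*

*Proof.* (a) The preimages of a fundamental domain under $\delta_N$ tile $M$ by $N^4$ cells whose diameters tend to $0$. On each cell $\psi\circ\delta_N$ has mean $\int\psi$.

(b) This is the approximation principle familiar from the construction of inner functions [Al]. We may assume that $\phi$ is smooth and that $\phi$ and $f$ each have a single frequency. The product then has a frequency $\nu$ tending to $+\infty$, and
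$$L(\phi\cdot f\circ\delta_N)=(L\phi)\cdot f\circ\delta_N=:e^{-i\nu s}h(x)$$
is bounded independently of $N$. The function
$$\frac{e^{-i\nu s}}\pi\int_{\mathbf C}\frac{e^{\nu(2\bar x'x-|x|^2-|x'|^2)}}{x-x'}\,h(x')\,dA(x')$$
has the same image under $L$. It is $\Gamma$-invariant, since this integral operator commutes with the translations. The exponential has modulus $e^{-\nu|x-x'|^2}$, so the function is bounded by $\sqrt{\pi/\nu}\,\|h\|_\infty$. Subtracting it gives an element of $\mathcal A$.

(c) Functions of a fixed frequency are sections of a line bundle over $\mathbf C/\ell\mathbf Z[i]$, on which $L$ is elliptic. By the Fredholm alternative it suffices that $\int\psi U=0$ for all smooth solutions of $L^2U=0$ having a single frequency $\nu$. Such a solution has the form $e^{-\nu\sigma}(h_0+\bar xh_1)$, because $L$ annihilates $LU$ and $U-\bar xLU$. If $\nu\le0$, the boundedness of $U$ and $LU$ forces $U$ to be constant. ∎

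The crucial construction takes place at a single scale.

**Lemma 3.3.** *There is $C_0\ge1$ with the following property. For every $\varepsilon>0$ there are $\ell$, a function $f_0\in\mathcal A$ and functions $U_0,A,B\in C^\infty(M)$ such that $\rho:=1+L^2A$ and $g:=L^2B$ satisfy*
$$|g|\le3\rho,\qquad L^2U_0=\partial_sf_0,\qquad|f_0|,|U_0|\le C_0,$$
$$\int|f_0|\rho<\varepsilon,\qquad\Big|\int U_0g+\frac i8\Big|<\varepsilon .$$

*Proof.* We first work on the cylinder $\partial\mathcal U/2\pi\mathbf Z$, with $\xi=e^{1-\sigma}$. Put $\alpha=\frac12$ and $\beta(y)=(y-\alpha)/(1-\alpha y)$. On the closed curve
$$\mathcal C:\qquad x=e^{i\theta},\quad\xi=\beta(x^2)$$
consider the measures
$$\rho_*=\frac{1-\alpha^2}{|x^2-\alpha|^2}\frac{d\theta}{2\pi},\qquad g_*=x^2\frac{d\theta}{2\pi}.$$
They have total mass $1$ and $0$, respectively, and $|g_*|\le3\rho_*$.

On $\mathcal C$ we have $\bar x=1/x$. Hence the even part of any function (3.2), periodic under $\Gamma$ or not, restricts to $\beta(y)^\nu h(y)$ with $y=x^2$ and $h$ entire. Its integral against $\rho_*$ is its value at $y=\alpha$, which is $0$. Its integral against $g_*$ vanishes by Cauchy's theorem. Thus both measures annihilate all functions (3.2).

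The function
$$p=\xi\big(\xi(1-\alpha x^2)-x^2+\alpha\big)\in\mathcal T$$
vanishes on $\mathcal C$. The function $U=\frac12\bar x^2\partial_sp$ satisfies $L^2U=\partial_sp$. On $\mathcal C$ we have $\partial_sp=-i\xi^2(1-\alpha x^2)$, and therefore
$$\int U\,dg_*=-\frac i2\beta(0)^2=-\frac i8 .$$

Let $f_0$ and $U_0$ be the sums of the translates of $p$ and $U$ by $\tau_{b,0}$, $b\in\ell\mathbf Z[i]$. On the boundary $p$ and $U$ are $O(e^{-|x|^2/2})$. Hence $f_0$ and $U_0$ are bounded independently of $\ell$. On $\mathcal C$ the terms with $b\ne0$ have a sum tending to $0$ as $\ell\to\infty$. For large $\ell$ the last two inequalities of the lemma therefore hold for the images of $\rho_*$ and $g_*$ in $M$.

Now average $\rho_*$ and $g_*$ over translations against a smooth non-negative approximate identity, project to $M$, and take Fejér means in $s$. We obtain smooth densities $\rho,g$ with finitely many frequencies and $|g|\le3\rho$, as close as we like to the original measures in the weak topology. The class (3.2) is translation invariant, so they still annihilate it. Lemma 3.2(c), applied to $\rho-1$ and $g$, yields $A$ and $B$. ∎

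*Proof of Theorem 3.1.* Assume (3.1). Taking Fejér means with respect to the rotations of $x$, we see that it holds for all $f\in\mathcal A$. Apply it to $\varphi\cdot(\phi\circ\delta_{1/R})$, where $\varphi\in C^\infty(M)$ and $\phi\ge0$ is a test function. Dividing by $R^4$ and letting $R\to\infty$ gives
$$\Big|\int_Mf\,\partial_s\varphi\Big|\le C\|f\|\int_M|L^2\varphi|\qquad(f\in\mathcal A,\ \varphi\in C^\infty(M)).\tag{3.3}$$

Fix $m\in\mathbf N$, take the data of Lemma 3.3, and put $\chi=1-|f_0|/C_0$. For $(p_1,\dots,p_m)\in M^m$ define
$$\chi_j=\prod_{i\le j}\chi(p_i),\qquad P_j=\prod_{i\le j}\rho(p_i),\qquad G_j=G_{j-1}\rho(p_j)+P_{j-1}g(p_j),$$
with $\chi_0=P_0=1$ and $G_0=0$. Put
$$\Phi=\sum_{j=1}^m\chi_{j-1}f_0(p_j),\qquad\Psi=\sum_{j=1}^m\big(G_{j-1}\,\partial_sA(p_j)+P_{j-1}\,\partial_sB(p_j)\big).$$
By telescoping, $|\Phi|\le C_0\sum_j(\chi_{j-1}-\chi_j)\le C_0$. Next, $G_m=P_m\sum_j(g/\rho)(p_j)$. Under the probability density $P_m$ the summands are independent, have mean zero and are bounded by $3$. Hence $\int|G_m|\le3\sqrt m$.

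Since $f_0$, $\partial_sA$ and $\partial_sB$ have mean zero, only the diagonal terms contribute to $\int\Phi\Psi$. Integration by parts gives
$$\int f_0\,\partial_sB=-\int U_0g,\qquad\int f_0\,\partial_sA=-\int U_0(\rho-1).$$
With $\mu=\int\chi\rho$ and $\lambda=\int\chi g$ we obtain
$$\int_{M^m}\Phi\Psi=-\sum_{j=1}^m\Big(\mu^{j-1}\int U_0g+(j-1)\mu^{j-2}\lambda\int U_0(\rho-1)\Big).$$
Here $|1-\mu|\le\varepsilon$, $|\lambda|\le3\varepsilon$ and $|\int U_0(\rho-1)|\le2C_0$. For $\varepsilon$ small in terms of $m$, it follows that $|\int\Phi\Psi|\ge m/9$.

Now substitute $p_j=\delta_{N_j}p$, choosing each $N_j$ large in terms of its predecessors. Put
$$\varphi=\sum_{j=1}^mN_j^{-2}\big(G_{j-1}A(p_j)+P_{j-1}B(p_j)\big).$$
Up to uniformly small errors, $L^2\varphi=\sum_j(G_j-G_{j-1})=G_m$ and $\partial_s\varphi=\Psi$. By Lemma 3.2(b), $\Phi$ is uniformly close to some $f\in\mathcal A$. By Lemma 3.2(a) and the Stone–Weierstrass theorem, the integrals of $\Phi\Psi$ and $|G_m|$ over $M$ are as close as we like to their integrals over $M^m$. Thus (3.3) gives $m/9\le3CC_0\sqrt m$, which is false for large $m$. ∎

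## 4. The Main Theorem

Let $a\in\tilde V\cap\partial_1D$ be a smooth point of $\tilde V$, with tangent space $T_a$, and let $c=c(a)$. Put $H_a=T_a\cap c^\perp$. We call $a$ a **strongly pseudoconvex point** if
$$T_a\not\subset c^\perp\qquad\text{and}\qquad T_a\cap E^0_c=0 .$$
The first condition says that $\tilde V$ is transversal to $\partial D$. The second says that the Levi form is positive definite on the complex tangent space $H_a$ of $\partial V$.

**Theorem 4.1.** *Let $\tilde V$ be a submanifold of dimension $k\ge1$ such that every point of $X=\tilde V\cap\partial D$ is a strongly pseudoconvex point. The following are equivalent.*

1. *$V$ has the bounded extension property.*
2. *For all $a\in X$ and $v\in H_a$, the Peirce 1-component $v_1$ with respect to $c(a)$ has rank at most one.*
3. *There is a bounded linear extension operator $H^\infty(V)\to H^\infty(D)$.*

Let us see what the second condition means in special cases. It is vacuous for $r=1$, where we recover Henkin's theorem for the ball. It is also vacuous for curves, since then $H_a=0$. For rectangular matrices it says that, at each $a$, either all rows $\xi$ or all columns $\eta$ of the vectors $v_1$ vanish. For symmetric matrices $\eta=\xi^t$, so the condition forces $H_a=0$. Thus in the Siegel discs the only submanifolds of this kind with the bounded extension property are curves.

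The proof is divided into four steps.

**Step 1** proves necessity, in a form which involves only one boundary point.

**Proposition 4.2.** *Let $\tilde V$ be any analytic set satisfying* (E), *and let $a$ be a strongly pseudoconvex point. Then $\operatorname{rank}v_1\le1$ for all $v\in H_a$.*

*Proof.* By Lemma 2.4 we may assume that $a=c$. Suppose that $v\in E^1_c$ is the Peirce 1-component of a vector in $H_c$ and that $Q_vc\ne0$. Normalize $|v|^2=2$, and choose $u\in D_c$ with $\beta:=(u|Q_vc)\ne0$. We use the scaling
$$\Lambda_\varepsilon(\sigma,y,w)=(1-\varepsilon^2\sigma)c+\varepsilon y+w,\qquad(\sigma,y,w)\in\mathbf C\times E^1_c\times D_c .$$
Taylor's formula at $c+w$ gives, locally uniformly,
$$\|\Lambda_\varepsilon(\sigma,y,w)\|=1-\varepsilon^2(\operatorname{Re}\sigma-q_w(y))+O(\varepsilon^3).$$
Here $q_w$ is a real quadratic form depending continuously on $w$, and $q_0(y)=\frac12|y|^2$ by (2.1). Thus $\Lambda_\varepsilon$ eventually maps each compact subset of $\Omega=\{\operatorname{Re}\sigma>q_w(y)\}$ into $D$. The set $\Omega$ contains $(\sigma,xv,0)$ for $(\sigma,x)\in\mathcal U$.

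The point $c$ is isolated in $\tilde V\cap(c+E^0_c)$. By Cartan's Theorem B there is a holomorphic function $h$ of $z_0$, defined near $\overline D$, which equals $1$ at $c$ and vanishes at all other points of $\tilde V\cap(c+\overline D_c)$. Given $f\in\mathcal T$, put
$$g_\varepsilon(z)=h(z)\,f\Big(\frac{1-(z|c)}{\varepsilon^2},\frac{(z|v)}{2\varepsilon}\Big).$$
We claim that
$$\limsup_{\varepsilon\to0}\ \max_{\tilde V\cap\overline D}|g_\varepsilon|\le\|f\|.\tag{4.1}$$
Let $\varepsilon_j\to0$ and $z_j\to z_*$ in $\tilde V\cap\overline D$, and let $(\sigma_j,x_j)$ be the arguments of $f$. By Lemma 2.2, $\operatorname{Re}\sigma_j\ge2\kappa|x_j|^2$. If $\operatorname{Re}\sigma_j\to\infty$, then $f(\sigma_j,x_j)\to0$. If $\operatorname{Re}\sigma_j$ is bounded, then $x_j$ and $f(\sigma_j,x_j)$ are bounded and $z_*\in c+\overline D_c$. In this case either $h(z_*)=0$, or $z_*=c$ and $\operatorname{Re}\sigma_j\ge(1-o(1))|x_j|^2$. Since $f$ is periodic in $\operatorname{Im}\sigma$, (4.1) follows.

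Let $F_\varepsilon$ be the extension of $g_\varepsilon|_V$ provided by (E). Along a subsequence, $F_\varepsilon\circ\Lambda_\varepsilon$ converges locally uniformly to a holomorphic function $F$ on $\Omega$. Write $\tilde V$ near $c$ as a graph over $T_c$, along a complement contained in $c^\perp$. This shows that each $(\sigma,xv,0)$ is a limit of points of $\Lambda_\varepsilon^{-1}(\tilde V)$. Therefore
$$F(\sigma,xv,0)=f(\sigma,x)\qquad\text{on }\mathcal U.$$

Fix $(\sigma,x)\in\mathcal U$. For small $\varepsilon$ the disc
$$\gamma_\varepsilon(\zeta)=R_{\varepsilon xv}\big((1-\varepsilon^2(\sigma-|x|^2))c+\zeta u\big),\qquad|\zeta|<1,$$
lies in $D$. By (2.1) and (2.2),
$$\Lambda_\varepsilon^{-1}\gamma_\varepsilon(\zeta)\to\big(\sigma-\zeta\beta\bar x^2,\ xv-\zeta\bar x\{cv^*u\},\ \zeta u\big).$$
Cauchy's estimate gives $|(F_\varepsilon\circ\gamma_\varepsilon)'(0)|\le\|F_\varepsilon\|_\infty$. Passing to the limit, we find that
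$$U:=-\beta\bar x^2\,\partial_\sigma f+\bar xh_1+h_0\qquad\text{satisfies}\qquad|U|\le C\|f\|\ \text{ on }\mathcal U .$$
Here $h_0$ and $h_1$ are the derivatives of $F$ at $(\sigma,xv,0)$ in the directions $u$ and $-\{cv^*u\}$, so they are holomorphic on $\mathcal U$.

On each level $t>0$ we have $L^2U=2i\beta\,\partial_sf$. Integrating against a test function and letting $t\to0$ gives (3.1), with constant $C/(2|\beta|)$. This contradicts Theorem 3.1. By Lemma 2.1 the proposition follows. ∎

From now on we assume the hypotheses and the second condition of Theorem 4.1. The notation $\lesssim$ and $\asymp$ allows constants depending only on $D$ and $\tilde V$. Integrals over $X$ without further indication refer to surface measure.

**Step 2** compares the values of $\Delta(z,\cdot)$ on $X$ for different points $z\in\overline D$. Since $X$ is a compact subset of $\partial_1D$, we have $\|a-c(a)\|\le1-\eta$ on $X$ for some $\eta>0$. Thus Lemma 2.3 gives
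$$|\Delta(z,a)|\asymp|1-(z|c(a))|\qquad(z\in\overline D,\ a\in X).\tag{4.2}$$
The map $c:X\to S_1$ is an immersion, because $T_a\cap E^0_{c(a)}=0$. From (2.3) and (4.2) we obtain
$$|z-a|\lesssim|\Delta(z,a)|^{1/2}\qquad\text{for }z\in\overline V\text{ sufficiently close to }a\in X.\tag{4.3}$$

For nearby points $a,b\in X$ put $d(a,b)=|1-(a|c(b))|^{1/2}$, so that $|a-b|\lesssim d(a,b)$. By transversality, $\operatorname{Im}(a|c(b))$ has non-zero differential on $X$ at $a=b$. Hence the points $a$ near $b$ with $d(a,b)\le t$ form a set of measure $\lesssim t^{2k}$.

**Lemma 4.3.** *There is $r_0>0$ with the following property. Let $z\in\overline D$ and $b\in X$, and put $\delta=|1-(z|c(b))|$. There is a number $\theta$ with $|\theta|\asymp1$ such that, for all $a\in X$ with $|a-b|\le r_0$ and with $d=d(a,b)$,*
$$\Delta(z,a)=\theta\,\Delta(b,a)+O(\delta+\sqrt\delta\,d+d^3).$$

*Proof.* Write $b=c+w$ and take Peirce components with respect to $c$. Put $z^*=c+z_0$. Then $|z-z^*|\lesssim\sqrt\delta$ by Lemma 2.2. By (4.2), $\Delta(z^*,b)=0$ and $|\Delta(z,b)|\lesssim\delta$. Estimating the mixed second difference of $\Delta$ gives
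$$\Delta(z,a)=\Delta(z^*,a)+O(\delta+\sqrt\delta\,d).$$

Since $|a-b|\lesssim d$ and $|(a-b|c)|=d^2$, we have $a-b=v+O(d^2)$ for some $v\in H_b$. By assumption $Q_{v_1}c=0$. Hence $Q_{a_1}c=O(d^3)$, and for $a\neq b$ we get $\omega(a)=w+O(d)$. Now (2.4) gives
$$\Delta(a,c+u)=(1-(a|c))\,\Delta(w,u)+O(d^3)\qquad(u\in\overline D_c).$$
Take $u=z_0$ and $u=w$, and conjugate. The assertion follows with $\theta=\Delta(z_0,w)/\Delta(w,w)$. ∎

Let $Y\subset X$ be compact of diameter $\le r_0$. Given $z\in\overline D$, choose $b\in Y$ so that $\delta$ is minimal. Then $|\Delta(z,a)|\gtrsim\delta$ on $Y$. Also $|\Delta(b,a)|\asymp d^2$. After decreasing $r_0$, the lemma therefore yields
$$|\Delta(z,a)|\gtrsim\delta+d(a,b)^2\qquad(a\in Y).\tag{4.4}$$
In particular, $\{a\in X:|\Delta(z,a)|\le t\}$ has measure $\lesssim t^k$, uniformly in $z\in\overline D$.

Call a kernel on $Z\times X$, with $Z\subset\overline V$ compact, **weakly singular** if it is continuous where $\Delta\ne0$ and is $O(|\Delta|^{1/2-k})$. Cutting it off continuously on $\{|\Delta|\le t\}$ changes the operator norm by $O(t^{1/2})$. Thus a weakly singular kernel defines a compact operator $L^\infty(X)\to C(Z)$.

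**Step 3** gives an approximate reproducing formula on $V$. Put $\rho(a)=-\Delta(a,a)$, and let $\tau$ be the restriction of $(2\pi i)^{-k}\partial\rho\wedge(\bar\partial\partial\rho)^{k-1}$ to $X$. Functions $f\in H^\infty(V)$ have boundary values almost everywhere on $X$.

**Lemma 4.4.** *Each point of $X$ has a neighbourhood $W$ in $\tilde V$, and a function $\chi\in C^\infty(X)$ equal to $1$ near $X\cap\overline W$ with support of diameter $\le r_0$, such that*
$$f(z)=\int_X\frac{\chi f\,\tau}{\Delta(z,\cdot)^k}+\mathcal K_Wf(z)\qquad(z\in V\cap W),$$
*where $\mathcal K_W:H^\infty(V)\to C(\overline V\cap\overline W)$ is compact.*

*Proof.* In local coordinates on $\tilde V$ put
$$\eta_j(z,a)=-\int_0^1(\partial_j\Delta)(a+t(z-a),a)\,dt,$$
where the derivative acts on the first variable. For $a\in X$ we have $\Delta(z,a)=\sum\eta_j(z,a)(a_j-z_j)$.

Choose a small smoothly bounded domain $V'\subset V$ whose boundary agrees with $X$ near the given point. Choose a cut-off function $0\le\phi\le1$ supported in this common part and equal to $1$ near the point. Apply the Cauchy–Fantappiè formula [Ra, Chapter IV] on $V'$ with the section
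$$s(z,a)=\phi(a)\overline{\Delta(z,a)}\,\eta(z,a)+(1-\phi(a))(\bar a-\bar z).$$
This is permitted because $\sum s_j(a_j-z_j)=\phi|\Delta|^2+(1-\phi)|a-z|^2>0$.

Where $\phi\equiv1$ the scalar factor $\overline\Delta$ cancels. With $\eta=\sum\eta_j\,da_j$, the kernel there is
$$(2\pi i)^{-k}\,\eta\wedge(\bar\partial_a\eta)^{k-1}\,\Delta^{-k}=(\tau+O(|z-a|))\,\Delta^{-k}.$$
By (4.3) the error term is weakly singular. Take $\chi$ supported in this region and $W$ small. By (4.3) again, the rest of the kernel is continuous for $z\in\overline V\cap\overline W$. ∎

**Step 4** constructs the extension operator. A face may contain several points of $X$, and we first separate them.

**Lemma 4.5.** *There is a function $\psi(z,a)$, polynomial in $z$ with coefficients smooth in $a\in X$, such that $\psi(a,a)=1$ and*
$$|\psi(z,a)|\lesssim|\Delta(z,a)|^{1/2}$$
*for $(z,a)\in\overline V\times X$ outside any given neighbourhood of the diagonal. The constant may depend on this neighbourhood.*

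*Proof.* By a partition of unity in $a$, it suffices to construct $\psi$ for $a$ near a given $b\in X$. The function $\Delta(\cdot,b)$ vanishes on $\overline V$ only at $b$ and at the finitely many other points $b_i\in X$ with $c(b_i)=c(b)$. Let $\gamma_i$ be a smooth left inverse of the immersion $c:X\to S_1$ near $b_i$. Choose linear forms $l_i$ with $l_i(b-b_i)\ne0$, and put
$$\psi(z,a)=\prod_i\frac{l_i(z-\gamma_i(c(a)))}{l_i(a-\gamma_i(c(a)))}.$$
For $z\in\overline V$ near $b_i$, (2.3) and (4.2) give
$$|z-\gamma_i(c(a))|\lesssim1-\|z\|+|c(z)-c(a)|\lesssim|\Delta(z,a)|^{1/2}.$$
For $z$ near $b$ we use (4.3). Elsewhere $|\Delta(z,a)|$ is bounded below. ∎

For $f\in H^\infty(V)$ define a holomorphic function on $D$ by
$$\mathcal Ef(z)=\int_X\frac{\psi(z,a)f(a)}{\Delta(z,a)^k}\,\tau(a).$$

**Proposition 4.6.** *We have $\|\mathcal Ef\|_\infty\lesssim\|f\|_\infty$, and $f\mapsto f-(\mathcal Ef)|_V$ is a compact operator into $A(V)$.*

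*Proof.* For $z\in\overline V\cap\overline W$, the kernel $(\psi-\chi)\Delta^{-k}$ is weakly singular by (4.3) and Lemma 4.5. Together with Lemma 4.4 this proves the second assertion near $X$. In the interior it follows from Montel's theorem.

For the first assertion we compare $z$ with a point of $V$, as in [H]. By a partition of unity we may assume that $\psi(z,\cdot)$ is supported in a fixed compact set $Y\subset X\cap W$, with $W$ and $\chi$ as in Lemma 4.4. Given $z\in D$, choose $b\in Y$ and $\delta$ as in (4.4). If $\delta$ is bounded below, the kernel is bounded and there is nothing to prove.

Otherwise let $z'\in V\cap W$ be the point on the inner normal at $b$ with $1-\|z'\|=\delta$. Then $|z'-b|\lesssim\delta$, so $\Delta(z',a)=\Delta(b,a)+O(\delta)$. Moreover $|\Delta(z',a)|\gtrsim\delta$ by (4.2). Hence $|\Delta(z',a)|\gtrsim\delta+d^2$ on the support of $\chi$, where $d=d(a,b)$.

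By Lemma 4.3 and (4.4), on $Y$ we have
$$\big|\Delta(z,a)^{-k}-\theta^{-k}\Delta(z',a)^{-k}\big|\lesssim\frac{\delta+\sqrt\delta\,d+d^3}{(\delta+d^2)^{k+1}} .$$
The set $\{d\le\sqrt\delta\}$ contributes $O(1)$ to the integral of the right side. A shell $d\asymp2^j\sqrt\delta$ contributes $O(2^{-j}+2^j\sqrt\delta)$, and only shells with $2^j\sqrt\delta\lesssim1$ occur. So the integral is bounded.

Similarly, $\psi(z,a)-\psi(z,b)\chi(a)=O(d)$ on the support of $\chi$, and $d\,(\delta+d^2)^{-k}$ has bounded integral. Therefore
$$\mathcal Ef(z)=\theta^{-k}\psi(z,b)\int_X\frac{\chi f\,\tau}{\Delta(z',\cdot)^k}+O(\|f\|_\infty).$$
The last integral equals $f(z')-\mathcal K_Wf(z')$, which is $O(\|f\|_\infty)$. ∎

By Lemma 1.1, the second condition of Theorem 4.1 implies the third. The third implies the first, and the first implies the second by Proposition 4.2. This completes the proof of Theorem 4.1. ∎

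## 5. Lie balls, Kepler varieties and hypersurfaces

We first let $D\subset\mathbf C^n$, $n\ge3$, be the **Lie ball**. With $q(z)=z\cdot z=\sum z_i^2$ we have
$$(z|w)=2z\cdot\bar w,\qquad\Delta(z,w)=1-2z\cdot\bar w+q(z)\overline{q(w)} .$$
A vector has rank $\le1$ exactly when $q$ vanishes on it, and $E^0_c=\mathbf C\bar c$. For $v\in c^\perp$ we have $q(v)=q(v_1)$. The boundary consists of $\partial_1D$ and the totally real Shilov boundary
$$S=\{e^{it}x:t\in\mathbf R,\ x\in\mathbf R^n,\ x\cdot x=1\}.$$

A **Lie subball** is the image of $D\cap\mathbf C^k$ under an automorphism of $D$. An analytic set is **null** if $q$ vanishes on its tangent spaces at smooth points. Its dimension is then at most $n/2$. A submanifold is **transversal** if $a+T_a$ meets $D$ for every $a\in\tilde V\cap\partial D$. On $\partial_1D$ this is the usual condition.

**Theorem 5.1.** *Let $\tilde V$ be irreducible of dimension $k\ge2$, with $V\ne\emptyset$.*

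(a) *If $k>n/2$, in particular for a hypersurface, $V$ has the bounded extension property if and only if it is a Lie subball.*

(b) *If $\tilde V$ is a transversal submanifold, $V$ has the bounded extension property if and only if it is a Lie subball or is null.*

The second alternative in (b) goes beyond the retracts listed in [GZ] and their submanifolds. For example, put
$$\gamma(s)=\big(s-\varepsilon^2s^3/3,\ i(s+\varepsilon^2s^3/3),\ \varepsilon s^2\big).$$
For small $\varepsilon\ne0$ the surface $(\gamma(s),\gamma(t))$, $|s|,|t|<2$, is null and transversal in the Lie ball of dimension $6$. It lies in no affine hyperplane.

The necessity in Theorem 5.1 is contained in the following statement.

**Proposition 5.2.** *Suppose that $\tilde V$ satisfies* (E). *Let $\tilde W$ be an irreducible component of dimension $k\ge2$ such that $W=\tilde W\cap D\ne\emptyset$. Then $\tilde W$ is null or $W$ is a Lie subball.*

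*Proof.* Call a point $a\in\partial W$ **regular** if it lies in $\partial_1D$, is a smooth point of $\tilde V$, and $T_a\not\subset c(a)^\perp$. The sets $\tilde W\cap\operatorname{Sing}\tilde V$ and $\tilde W\cap S$ have real dimension at most $2k-2$. Outside these and a further set of such dimension, the semianalytic set $\partial W$ is a smooth real hypersurface. There the Hopf lemma, applied to the plurisubharmonic function $\|z\|$, shows that its points are regular. Thus the non-regular points form a set of dimension at most $2k-2$. Such a set cannot disconnect the smooth locus of $\tilde W$, so regular points exist.

Assume that $\tilde W$ is not null. Then
$$\overline{c(a)}\in T_a\qquad\text{at every regular point }a.\tag{5.1}$$
Indeed, otherwise all points of $\partial W$ near $a$ would be strongly pseudoconvex. Proposition 4.2 and Lemma 1.2 would then make $\tilde W$ null.

We use the quadric model. On $\mathbf C^{n+2}$ consider
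$$\langle(\alpha,z,\beta),(\alpha',z',\beta')\rangle=\alpha\beta'+\beta\alpha'-2z\cdot z',\qquad\overline{(\alpha,z,\beta)}=(\bar\beta,\bar z,\bar\alpha).$$
The real points have signature $(2,n)$, and the automorphisms of $D$ act by real orthogonal maps. For $Z(z)=(1,z,q(z))$ we have
$$\langle Z,Z\rangle=0,\qquad\langle dZ,dZ\rangle=-2q,\qquad\langle Z(z),\overline{Z(w)}\rangle=\Delta(z,w).$$
The face through $a\in\partial_1D$ lies on the projective line spanned by $Z(a)$ and $\overline{Z(a)}$. Put $\hat T_a=\mathbf CZ(a)+dZ(T_a)$. Then (5.1) says that $\overline{Z(a)}\in\hat T_a$.

For a local holomorphic section $Y$ of $\hat T^\perp$, put $\mathrm{II}_Y(v)=-\langle dY(v),dZ(v)\rangle$. Call $v$ **asymptotic** if all $\mathrm{II}_Y(v)$ vanish. Call a point **umbilic** if all $\mathrm{II}_Y$ are proportional to $q$ there.

Fix a regular point $a_0$. The function $\langle Y,\bar Z\rangle$ vanishes on $\partial W$ near $a_0$. By polarization,
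$$\langle Y(a),\overline{Z(b)}\rangle=\lambda(a,b)\,\Delta(a,b)\tag{5.2}$$
for $a,b\in\tilde W$ near $a_0$, with $\lambda$ holomorphic in $a$ and $\bar b$. Let $\Sigma_a$ be the smooth complex hypersurface $\{b:\Delta(a,b)=0\}$ near $a_0$. For $b\in\Sigma_a$, (5.2) shows that
$$\overline{Z(b)}=\mu Z(a)+dZ(v)\qquad\text{for some }v\in T_a,\ \mu\in\mathbf C.$$
Here $q(v)=0$. Differentiating (5.2) with respect to $a$ in the direction $v$ gives $\mathrm{II}_Y(v)=0$. As $b$ varies, these null asymptotic directions fill a set of dimension at least $k-2$ in $\mathbf P(T_a)$. For $a=b=a_0$ the direction obtained is that of the face.

We claim that $q$ is non-degenerate on $T_{a_0}$. Put $\hat H=\hat T_{a_0}\cap\overline{Z(a_0)}^\perp$, the affine tangent space of $Z(\Sigma_{a_0})$. Since $\overline{Z(\Sigma_{a_0})}\subset\hat T_{a_0}$, the space $\hat H$ is invariant under conjugation. It lies between the real isotropic plane $\Pi$ spanned by $Z(a_0),\overline{Z(a_0)}$ and $\Pi^\perp$. The form is definite on the real points of $\Pi^\perp/\Pi$. Hence the radical of $q$ on $H_{a_0}$ is $\mathbf C\,\overline{c(a_0)}$. This vector is not $q$-orthogonal to $T_{a_0}$, by transversality, which proves the claim.

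If $k\ge3$, the null quadric in $\mathbf P(T_a)$ is irreducible of dimension $k-2$. Thus all points near $a_0$ are umbilic.

Now let $k=2$, and suppose that the umbilic points form a proper analytic subset. One of the two holomorphic null line fields near $a_0$ is asymptotic. Along an integral curve, $z''$ is tangent to $\tilde W$ and $z''\cdot z'=0$, so $z''$ is parallel to $z'$. Hence these curves are straight lines. Consider those which pass through points of $W$. Their intersections with $\overline D$ lie in $\tilde W$, and their boundary curves sweep out a subset of $\partial W$ of real dimension $3$. One of them therefore contains a regular point $a$ which is not umbilic. Both the line and the face give null asymptotic directions at $a$, so these directions coincide. But the line $a+\mathbf C\,\overline{c(a)}$ does not meet $D$. This contradiction shows that $\tilde W$ is umbilic also for $k=2$.

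In local coordinates we now have $Z_{ij}\equiv q_{ij}N$ modulo $\hat T$, for a holomorphic vector $N\notin\hat T$. Put $P=\hat T+\mathbf CN$. Then $Z_{ijl}\equiv q_{ij}N_l$ modulo $P$. The left side is symmetric and $q$ has rank $\ge2$, so $N_l\in P$. Thus $P$ is a constant space of dimension $k+2$, spanned by $Z(\tilde W)$.

By (5.1), $P$ contains $\overline{Z(a)}$ for $a\in\partial W$ near $a_0$. These vectors span $\bar P$, so $P$ is real. It contains the positive plane spanned by the real and imaginary parts of $Z(z)$, for any $z\in W$. Hence it has signature $(2,k)$. After an automorphism, $P=\{(\alpha,z,\beta):z\in\mathbf C^k\}$ and $W=D\cap\mathbf C^k$. ∎

*Proof of Theorem 5.1.* It remains to prove sufficiency. The orthogonal projection onto $\mathbf C^k$ is the mean of the identity and a reflection preserving $D$. Thus Lie subballs are retracts.

Let $\tilde V$ be null and transversal. For $a\in S$ we have $\Delta(z,a)=\overline{q(a)}\,q(z-a)$, so no null affine subspace through $a$ meets $D$. Hence $\tilde V\cap\partial D\subset\partial_1D$. If $\bar c\in T_a$, then $T_a\subset c^\perp$ because $T_a$ is null, contrary to transversality. So all boundary points are strongly pseudoconvex, and Theorem 4.1 applies. ∎

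We return to an arbitrary irreducible $D$. For a tripotent $c$ of any rank $j$, the Peirce 0-space $E^0_c$ is irreducible of rank $r-j$. Following [U, Section 4], we pass to it by the substitution $z=c+w$. Put
$$\tilde V_c=\{w\in E^0_c:c+w\in\tilde V\},\qquad D_c=D\cap E_c^0.$$

**Lemma 5.3.** *Suppose that every $w\in\tilde V_c\cap D_c$ is the limit, as $t\uparrow1$, of points $w_t\in E_c^0$ with $tc+w_t\in\tilde V$. If $\tilde V$ satisfies* (E) *in $D$, then $\tilde V_c$ satisfies* (E) *in $D_c$.*

*Proof.* We may assume $j\ge1$. The function $p(z)=\frac12(1+(z|c)/j)$ equals $1$ on $c+\overline D_c$ and has modulus less than $1$ elsewhere on $\overline D$. Given $g$ holomorphic near $\overline D_c$, let $F_N$ be the extension of $g(z_0)p(z)^N$ provided by (E). Then
$$\limsup\|F_N\|_\infty\le C\max_{\tilde V_c\cap\overline D_c}|g| .$$
Put $t_N=1-N^{-2}$, so that $p(t_Nc)^N\to1$. Any locally uniform limit of the functions $w\mapsto F_N(t_Nc+w)$ on $D_c$ agrees with $g$ on $\tilde V_c\cap D_c$. ∎

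**Corollary 5.4.** *For $1\le j<r$ the Kepler variety $\{z\in D:\operatorname{rank}z\le j\}$ does not have the bounded extension property. In particular, this holds for the determinantal varieties in the matrix ball.*

*Proof.* Apply Lemma 5.3 with $c$ of rank $j-1$. Since $\operatorname{rank}(tc+w)=j-1+\operatorname{rank}w$, this reduces the assertion to $j=1$ in a domain of rank $r-j+1\ge2$. At a minimal tripotent $c$, the variety of elements of rank $\le1$ is smooth with tangent space $\mathbf Cc\oplus E^1_c$. Thus $c$ is a strongly pseudoconvex point with $H_c=E^1_c$. By Lemma 2.1 and Proposition 4.2, condition (E) fails. ∎

The last consequence is the opposite of what happens on the polydisc.

**Corollary 5.5.** *Let $D$ be irreducible of tube type and rank $r\ge2$, with Shilov boundary $S$. Let $\tilde V$ be a hypersurface which is smooth at some $e\in S$ and satisfies $T_e\tilde V+T_eS=E$. Then $V$ does not have the bounded extension property.*

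*Proof.* Write $E=J\oplus iJ$, where $J$ is the euclidean Jordan algebra with unit $e$. Then $T_eS=iJ$ and $T_e\tilde V=\ker l$ for a complex linear form $l$ with $l(J)=\mathbf C$. The primitive idempotents span $J$, so two of them have $\mathbf R$-independent images under $l$. They lie in the Peirce subalgebra $J'$ of an idempotent $e'$ of rank two.

For $c=e-e'$ the domain $D_c$ is a Lie ball of dimension at least $3$. The set $\tilde V_c$ is a hypersurface, smooth at $e'$ and transversal there to the Shilov boundary of $D_c$. Its tangent space contains a vector $-e'+iy$ with $y\in J'$, which points into $D_c$. So the component of $\tilde V_c$ through $e'$ meets $D_c$.

By Hurwitz's theorem, the hypothesis of Lemma 5.3 holds. If $V$ had the bounded extension property, Proposition 5.2 would make this component a Lie subball. But a Lie subball of codimension one meets the Shilov boundary in a real hypersurface, and is nowhere transversal to it. ∎
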